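\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}

\title{Sidorenko's inequality for theta substitutions without divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replace each edge of an $h$-vertex graph of maximum degree $\Delta$ by internally disjoint paths of even lengths. Im, Li and Liu showed that the resulting graph satisfies Sidorenko's inequality if the number of paths of each length is a multiple of $\binom h2$. We remove the divisibility condition: it is enough that each length which occurs is used at least $\min\{\binom h2,4\Delta h\}$ times. We also give two criteria that involve only the shortest paths and leave all other paths unrestricted. For instance, it is enough that at every vertex a shortest incident path has $O(\Delta\log\Delta)$ parallel copies.
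\end{abstract}

\section{Introduction}
How few copies of a fixed graph can a large graph of prescribed edge density contain? Let $\hom(F,G)$ count the edge-preserving maps from $V(F)$ to $V(G)$, and put $t_F(G)=\hom(F,G)/v(G)^{v(F)}$. A bipartite graph $F$ is \emph{Sidorenko} if
\[
t_F(G)\ge t_{K_2}(G)^{e(F)}\qquad\text{for every graph }G.
\]
Sidorenko~\cite{Sid} and Erd\H{o}s and Simonovits~\cite{ES} conjectured that all bipartite graphs have this property. It has been verified for many families (see, for example, \cite{CFS,CKLL,CL,Cor,LS,Sz1}), but a counterexample was recently given by OpenAI~\cite{OAI}. The problem is now to understand which structures guarantee the inequality.

Subdivisions are one source of examples, through their link with a conjecture of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}. A graph $H$ is \emph{KNRS} if $t_H(W)\ge d^{e(H)}$ whenever the graphon $W$ has average at least $d$ on $S\times S$ for all sets $S$ of positive measure. Complete graphs are KNRS~\cite{KNRS}, and further examples can be found in~\cite{BSW,Lee,Li}. Conlon, Kim, Lee and Lee~\cite{CKLL} showed that subdividing each edge of a KNRS graph once gives a Sidorenko graph. Chen, Lin and Ma~\cite{CLM} treated longer subdivisions, and Im, Li and Liu~\cite{ILL} allowed several paths in place of each edge.

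Throughout, $H$ is a graph with $h\ge2$ vertices and maximum degree $\Delta$. Isolated vertices do not affect densities, so we assume that there are none. An \emph{even theta substitution} of $H$ is a graph $H'$ formed by replacing each edge with one or more internally disjoint paths of positive even length. We call these paths \emph{branches}. We write $\ell_1<\dots<\ell_r$ for the lengths that occur, and $n_i$ for the total number of branches of length $\ell_i$. The substitution is \emph{uniform} if every edge receives the same multiset of lengths.

\begin{theorem}[Im, Li and Liu {\cite[Theorems 1.3 and 1.4]{ILL}}]\label{thm:ILL}
An even theta substitution of $H$ is Sidorenko in each of the following cases.
\begin{enumerate}
\item[(a)] It is uniform and $H$ is KNRS.
\item[(b)] Every $n_i$ is divisible by $\binom h2$, or $r=1$ and $n_1\ge\binom h2$.
\end{enumerate}
\end{theorem}

Zhao~\cite{Zhao} extended part (b) to doubly nonnegative kernels and determined the cases of equality, under the same conditions on the $n_i$. Our first theorem removes the divisibility condition. It also lowers the threshold from quadratic to linear in $h$ when the degrees are bounded.

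\begin{theorem}\label{thm:count}
Let $H'$ be an even theta substitution of $H$, and let $\tau=\min\{\binom h2,4\Delta h\}$. If
\[
n_1+\dots+n_j\ge j\tau\qquad\text{for all }1\le j\le r,
\]
then $H'$ is Sidorenko. In particular, this holds if $n_i\ge\tau$ for all $i$.
\end{theorem}

This contains both cases of Theorem~\ref{thm:ILL}(b), and it allows a surplus of short branches to make up for a shortage of long ones. For a different family of graphs, Coregliano~\cite{Cor} has similarly replaced a divisibility condition of Conlon and Lee~\cite{CL} by lower bounds.

\medskip

Theorem~\ref{thm:count} still asks for more branches as the number of distinct lengths grows. The next theorem shows that a hypothesis on the shortest length alone is enough.

\begin{theorem}\label{thm:shortest}
Let $H'$ be an even theta substitution of $H$. If $n_1\ge28\Delta e(H)$, then $H'$ is Sidorenko. More generally, $H'$ is Sidorenko if $H$ has a matching whose edges each carry at least $12\Delta$ branches of length $\ell_1$ and together carry at least $4h$ such branches.
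\end{theorem}

Thus $n_1\ge14h^3$ always suffices, whatever the number, lengths and positions of the other branches. In the uniform case the two theorems replace the KNRS hypothesis by a condition on multiplicities.

\begin{cor}\label{cor:uniform}
Let $H$ be any graph, with average degree $\bar d$. A uniform even theta substitution of $H$ is Sidorenko if, on each edge, the shortest length occurs at least $28\Delta$ times, or every length occurs at least $8\Delta/\bar d$ times.
\end{cor}

For comparison, Zhao's $L^p$-form of the KNRS inequality~\cite{Zhao} applies to a general graph $H$ once all branches are repeated $p\ge\binom h2/e(H)$ times. For graphs of bounded degree this grows linearly with $h$, whereas the bounds in Corollary~\ref{cor:uniform} are constant.

It is shown in~\cite{ILL} that a subdivision with paths of even lengths becomes Sidorenko after adding a disjoint generalized theta graph, chosen according to those lengths. Apply the second part of Theorem~\ref{thm:shortest} to the disjoint union of $H$ and an edge, with that edge as the matching. It shows that one choice works for all lengths.

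\begin{cor}
For every even theta substitution $H'$ of $H$, the disjoint union of $H'$ and $K_{2,12h}$ is Sidorenko.
\end{cor}

The criteria above need the globally shortest length to be used $\Omega(h)$ times. Our last criterion is local. It does not involve $h$, and the shortest length may change freely from vertex to vertex. Let $\ell(v)$ be the least length of a branch ending at $v\in V(H)$.

\begin{theorem}\label{thm:local}
Let $H'$ be an even theta substitution of $H$. Suppose that every $v\in V(H)$ lies on an edge carrying at least $16\Delta\log_2(16\Delta)$ branches of length $\ell(v)$. Then $H'$ is Sidorenko.
\end{theorem}

In particular, one may give the edges of $H$ arbitrary even lengths and obtain a Sidorenko graph by taking $\lceil16\Delta\log_2(16\Delta)\rceil$ parallel copies of each path.

The proofs use the entropy method, developed for Sidorenko's inequality in~\cite{CKLL,LS,Sz1}. We first choose a small pool of random vertices. We then generate the images of the vertices of $H$ as conditionally independent copies of members of the pool, in the spirit of dependent random choice~\cite{CFS}. For Theorem~\ref{thm:count} the pool is a weighted clique, and the Schur product theorem, used for theta graphs in~\cite{BSW,Zhao}, shows that shorter branches contribute more than longer ones. For Theorems~\ref{thm:shortest} and~\ref{thm:local} the pool consists of ends of random walks. Then no branch makes a negative contribution, and the entropy cost is paid by the edges of a matching.

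\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} reduces the problem to transitive kernels and collects facts about entropy. Section~\ref{sec:clique} analyses the weighted clique. Section~\ref{sec:pool} contains the embedding lemma and the proof of Theorem~\ref{thm:count}. Theorems~\ref{thm:shortest} and~\ref{thm:local} are proved in Section~\ref{sec:short}, and Section~\ref{sec:conclusion} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}
Let $\Omega$ be a finite set. We use $\Av$ for uniform averages over $\Omega$ and its powers, and $\Ex$ for expectations of random variables. Inner products, $L^p$-norms and probability densities refer to the uniform probability measure. A symmetric function $A\colon\Omega^2\to\mathbb R$ acts on functions by $(Af)(x)=\Av_yA(x,y)f(y)$, and we put $t_F(A)=\Av\prod_{uv\in E(F)}A(x_u,x_v)$. We write $A\succeq B$ if $A-B$ is positive semidefinite.

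A \emph{host} is a symmetric function $W\colon\Omega^2\to(0,\infty)$ of mean $1$ that is invariant under a transitive group of permutations of $\Omega$. Every row of a host has mean $1$. The reduction to transitive targets is due to Szegedy~\cite{Sz2}; we include a proof of the form we need.

\begin{lemma}\label{lem:host}
Let $F$ be a bipartite graph without isolated vertices. If $t_F(W)\ge1$ for every host $W$, then $F$ is Sidorenko.
\end{lemma}
\begin{proof}
Suppose first that $G$ is vertex-transitive, with adjacency matrix $A$ and $p=t_{K_2}(G)$. Then $(A+\varepsilon)/(p+\varepsilon)$ is a host for each $\varepsilon>0$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:hom}
\hom(F,G)\ge(2e(G))^{e(F)}\,v(G)^{v(F)-2e(F)}.
\end{equation}
Now let $G$ be any graph with $b=2e(G)>0$, and let $N$ be a multiple of $b$. Let $G_N$ be the subgraph of the $N$th tensor power of $G$ induced by the sequences in which each vertex $x$ appears exactly $N\deg(x)/b$ times. Permuting coordinates shows that $G_N$ is vertex-transitive. A sequence in which each ordered edge of $G$ appears $N/b$ times is an ordered edge of $G_N$, so $2e(G_N)\ge b^{N-o(N)}$. As $v(G_N)\le v(G)^N$ and $v(F)\le2e(F)$, applying \eqref{eq:hom} to $G_N$ yields
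\[
\hom(F,G)^N\ge\hom(F,G_N)\ge b^{Ne(F)-o(N)}\,v(G)^{N(v(F)-2e(F))}.
\]
Taking $N$th roots and letting $N\to\infty$ proves \eqref{eq:hom} for $G$.
\end{proof}

From now on $W$ is a fixed host, and our aim is to show that $\log t_{H'}(W)\ge0$. Let $W^k$ be the kernel of the $k$th power of the operator $W$. It is again a host, and $W^k(x,\cdot)$ is the density of the end of a $k$-step random walk from $x$. All other products of kernels are pointwise. The eigenvalues of $W$ lie in $[-1,1]$, and the constant function has eigenvalue $1$. Hence
\begin{equation}\label{eq:order}
W^2\succeq W^4\succeq W^6\succeq\dots\succeq\one,
\end{equation}
where $\one$ is the all-ones kernel. By the Schur product theorem, a pointwise product of positive semidefinite kernels is positive semidefinite.

For $e\in E(H)$, let $M_e$ be the product of $W^{e(P)}$ over the branches $P$ replacing $e$, and let $\theta_e=\Av_{x,y}M_e(x,y)$. Averaging over the inner vertices of the branches gives
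\[
t_{H'}(W)=\Av\prod_{uv\in E(H)}M_{uv}(x_u,x_v).
\]

All random variables below take finitely many values. Let $\mathsf H$ denote Shannon entropy and $\MI$ mutual information. For $X$ with values in $\Omega^k$ and any $R$, put
\[
D(X\mid R)=k\log|\Omega|-\mathsf H(X\mid R)\ge0,
\]
and define $D(X)$ similarly. If $X$ has density $p$, then $D(X)=\Ex\log p(X)$. We have
\[
D(X,Y\mid R)=D(X\mid R)+D(Y\mid X,R),\qquad D(X\mid R)=D(X)+\MI(X;R),
\]
and further conditioning can only increase $D$. Jensen's inequality gives, for every $\Phi\colon\Omega^k\to(0,\infty)$,
\begin{equation}\label{eq:gibbs}
\log\Av\,\Phi\ge\Ex\log\Phi(X)-D(X).
\end{equation}

The following computation, in the style of the logarithmic calculus of Li and Szegedy~\cite{LS}, is what allows us to ignore long branches.

\begin{lemma}\label{lem:long}
Let $2\le n\le\ell$ be even. If $(X,Y)$ has density $W^n$, then $\Ex\log W^\ell(X,Y)\ge0$.
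\end{lemma}
\begin{proof}
Write $\ell=n+2k$. If $k=0$, the expectation is $D(X,Y)\ge0$. Otherwise, given $(X,Y)$, let $Z$ have density $W^k(Y,\cdot)$. Then $(X,Z)$ has density $W^{n+k}$, and $W^\ell(X,Y)=\Ex[W^{n+k}(X,Z)\mid X,Y]$. By concavity of the logarithm,
\[
\Ex\log W^\ell(X,Y)\ge\Ex\log W^{n+k}(X,Z)=D(X,Z)\ge0.\qedhere
\]
\end{proof}

\section{Proofs of main results}

\subsection{Comparing lengths in a weighted clique}\label{sec:clique}
We weight a clique by one branch of each length on each edge, and compare the contributions of the different lengths.

\begin{lemma}\label{lem:clique}
For each $m\ge2$ there is an exchangeable random vector $T=(T_1,\dots,T_m)\in\Omega^m$ with positive density such that the numbers $g_i=\Ex\log W^{\ell_i}(T_1,T_2)$ satisfy
\[
g_1\ge g_2\ge\dots\ge g_r\ge0\qquad\text{and}\qquad D(T)\le\binom m2\sum_{i=1}^rg_i.
\]
\end{lemma}
\begin{proof}
Let $U=\prod_{i=1}^rW^{\ell_i}$, and let $T$ have density $\prod_{j<k}U(x_j,x_k)/t_{K_m}(U)$. The normalizing constant is the density in $W$ of a uniform even theta substitution of $K_m$. By Theorem~\ref{thm:ILL}(a), applied to the step graphon $W/\|W\|_\infty$, it is at least $1$. Therefore
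\[
D(T)=\binom m2\sum_ig_i-\log t_{K_m}(U)\le\binom m2\sum_ig_i.
\]

Set $W^{\ell_{r+1}}=\one$ and $g_{r+1}=0$, and fix $i\le r$. Let $U_i$ be obtained from $U$ by replacing the factor $W^{\ell_i}$ with $W^{\ell_{i+1}}$. By \eqref{eq:order} and the Schur product theorem,
\[
U-U_i=(W^{\ell_i}-W^{\ell_{i+1}})\prod_{k\in[r]\setminus\{i\}}W^{\ell_k}\succeq0.
\]
Given $T_3,\dots,T_m$, the density of $(T_1,T_2)$ is proportional to $f(x)U(x,y)f(y)$, where $f(x)=\prod_{j\ge3}U(x,T_j)$. Consequently,
\[
\Ex\left[\frac{W^{\ell_{i+1}}(T_1,T_2)}{W^{\ell_i}(T_1,T_2)}\,\middle|\,T_3,\dots,T_m\right]=\frac{\langle f,U_if\rangle}{\langle f,Uf\rangle}\le1.
\]
Jensen's inequality now gives $g_{i+1}-g_i\le0$.
\end{proof}

\subsection{Embedding from a small pool}\label{sec:pool}
Some edges of $H$ will have both ends embedded at once. The next lemma shows that such an edge $e$ gains $\log\theta_e$, whatever common distribution is prescribed for its ends. The coupling is the symmetric form of Sinkhorn's matrix scaling~\cite{Sink}.

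\begin{lemma}\label{lem:pair}
Let $e\in E(H)$.
\begin{enumerate}
\item[(a)] If $e$ carries $q\ge1$ branches of length $\ell$, then $\log\theta_e\ge q\log\|W^\ell\|_q$.
\item[(b)] For every positive density $\nu$ on $\Omega$, there is a pair $(X,X')$ with positive density and both marginals equal to $\nu$ such that
\[
\Ex\log M_e(X,X')-D(X,X')\ge\log\theta_e-2D(X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M_e(x,y)=W^\ell(x,y)^qA(x,y)$, where $A$ is the product over the other branches. By \eqref{eq:order} and the Schur product theorem, $A\succeq\one$. So $W^\ell(x,y)^q(A(x,y)-1)$ is positive semidefinite and has nonnegative mean. This proves (a).

By transitivity, every row of $M_e$ has mean $\theta_e$. Thus the constant function is an eigenvector of the positive semidefinite kernel $M_e$ with eigenvalue $\theta_e$, and
\begin{equation}\label{eq:dense}
\langle f,M_ef\rangle\ge\theta_e(\Av f)^2\qquad\text{for all }f.
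\end{equation}
Consider $\langle f,M_ef\rangle-2\Av[\nu\log f]$ for $f\in(0,\infty)^\Omega$. As $M_e$ and $\nu$ are positive, this tends to infinity when $f$ is unbounded or approaches the boundary. So it has a minimizer $f$, and differentiating gives $f\cdot M_ef=\nu$. Hence $f(x)M_e(x,y)f(y)$ is a density with both marginals $\nu$. Let $(X,X')$ have this density. Then $\langle f,M_ef\rangle=1$, so Jensen's inequality and \eqref{eq:dense} give
\[
\Ex\log f(X)-D(X)=\Ex\log\frac{f(X)}{\nu(X)}\le\log\Av f\le-\tfrac12\log\theta_e.
\]
Since $\Ex\log M_e(X,X')-D(X,X')=-2\Ex\log f(X)$, part (b) follows.
\end{proof}

We now set up the embedding. Let $\cM$ be a matching in $H$, possibly empty. A \emph{block} is an edge of $\cM$, viewed as a set of two vertices, or a single unmatched vertex. Let $Q$ be the graph on the blocks in which two distinct blocks are adjacent if an edge of $H$ joins them. Suppose that blocks have size at most $s$ and that $Q$ has maximum degree at most $\delta$.

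A \emph{pool} is a finite family $T=(T_j)$ of $\Omega$-valued random variables, indexed by integers, with positive joint density. We write $T_I=(T_j)_{j\in I}$. Give each block $B$ a list $J_B$ of $m$ indices, where $m>(s+1)\delta$, and put
\[
I_B=\Big\{j\in J_B\cup\bigcup_{B'\in N_Q(B)}J_{B'}\;:\;j\le\max J_B\Big\}.
\]
Let $\varphi$ be a uniformly random proper colouring of $Q$ from these lists, independent of $T$. For $v\in V(H)$, write $\varphi(v)$ for the colour of the block containing $v$.

\begin{lemma}\label{lem:embed}
In this setting,
\[
\log t_{H'}(W)\ge\sum_{e\in\cM}\log\theta_e+\sum_{uv\in E(H)\setminus\cM}\Ex\log M_{uv}(T_{\varphi(u)},T_{\varphi(v)})-\frac{s}{m-(s+1)\delta}\sum_BD(T_{I_B}).
\]
\end{lemma}
\begin{proof}
We first fix the colouring $\varphi$. For every induced subgraph $F$ of $Q$, we define a process that generates $X_B\in\Omega^B$ for the blocks $B$ of $F$. Treat the blocks in order of decreasing colour, breaking ties in a fixed way. When $B$ is reached, let $R_B$ consist of
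\begin{itemize}
\item the $T_j$ with $j\in I_B$ and $j<\varphi(B)$, and
\item the $X_{B'}$ with $B'\in N_F(B)$ and $\varphi(B')>\varphi(B)$.
\end{itemize}
The sets $I_B$ are always those defined from $Q$. Let $\nu$ be the conditional density of $T_{\varphi(B)}$ given $R_B$. If $|B|=1$, sample $X_B$ from $\nu$. If $B\in\cM$, sample $X_B$ from the coupling that Lemma~\ref{lem:pair}(b) provides for $\nu$; we fix one such coupling for each edge and each $\nu$. The sampling is conditionally independent of $T$ and all earlier blocks given $R_B$. All joint densities remain positive, so the lemma always applies. By construction,
\begin{equation}\label{eq:copy}
(X_v,R_B)\text{ and }(T_{\varphi(B)},R_B)\text{ have the same law for each }v\in B.
\end{equation}

Put $c_B(F,\varphi)=D(T_{\varphi(B)}\mid R_B)$, abbreviated to $c_B$. It depends only on the colours of the blocks of $F$. If $|B|=1$, then $D(X_B\mid R_B)=c_B$. If $B=e\in\cM$, then Lemma~\ref{lem:pair}(b) and \eqref{eq:gibbs} give
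\begin{equation}\label{eq:pair}
\Ex\log M_e(X_B)-D(X_B\mid R_B)\ge\log\theta_e-2c_B,\qquad
\Ex\log M_e(X_B)-D(X_B)\le\log\theta_e.
\end{equation}
In either case it follows that
\begin{equation}\label{eq:leak}
\MI(X_B;R_B)=D(X_B\mid R_B)-D(X_B)\le s\,c_B.
\end{equation}

Now take $F=Q$, and let $X=(X_v)_{v\in V(H)}$. Let $uv\in E(H)\setminus\cM$, with $\varphi(u)>\varphi(v)$, and let $B\ni u$ and $B'\ni v$ be the blocks of its ends. Then $X_u$ is part of $R_{B'}$, and $T_{\varphi(v)}$ is part of $R_B$. Two applications of \eqref{eq:copy} show that $(X_u,X_v)$, $(X_u,T_{\varphi(v)})$ and $(T_{\varphi(u)},T_{\varphi(v)})$ have the same law. Also, $D(X)\le D(X\mid T)=\sum_BD(X_B\mid R_B)$. By \eqref{eq:gibbs} and \eqref{eq:pair}, for every fixed $\varphi$,
\begin{equation}\label{eq:fixed}
\log t_{H'}(W)\ge\sum_{e\in\cM}\log\theta_e+\sum_{uv\in E(H)\setminus\cM}\Ex\log M_{uv}(T_{\varphi(u)},T_{\varphi(v)})-s\sum_Bc_B(Q,\varphi).
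\end{equation}

It remains to bound the average of the last sum. Fix an induced subgraph $F$, a block $B$ of $F$, and the colours of all blocks of $Q$ other than $B$. Then $\varphi(B)$ is uniform on a set $A\subseteq J_B$ with $|A|\ge m-\delta$. Run the process on $F-B$, and let $Y=(X_{B'})_{B'\in N_F(B)}$.

Suppose that $\varphi(B)=j\in A$. The blocks of colour greater than $j$ are generated in the same way whether or not $B$ is present. So $c_B(F,\varphi)$ can be computed in the process on $F-B$. Conditioning on all of $Y$ can only increase it, which gives
\[
c_B(F,\varphi)\le D\big(T_j\mid(T_i)_{i\in I_B,\,i<j},\,Y\big).
\]
The right-hand side is defined and nonnegative for every $j\in I_B$, and $Y$ does not depend on $j$. By the chain rule, its sum over $j\in A$ is at most
\[
D(T_{I_B}\mid Y)=D(T_{I_B})+\MI(T_{I_B};Y).
\]
Expand the mutual information by the chain rule, in the order in which the blocks of $Y$ were generated. Given $R_{B'}$, the variable $X_{B'}$ is independent of $T$ and the earlier blocks. So the term for $B'$ is at most $\MI(X_{B'};R_{B'})$, and \eqref{eq:leak} gives
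\[
\MI(T_{I_B};Y)\le s\sum_{B'\in N_F(B)}c_{B'}(F-B,\varphi).
\]

Let $\gamma_B$ be the maximum of $\Ex_\varphi\,c_B(F,\varphi)$ over the induced subgraphs $F$ containing $B$, where $\varphi$ is always the random colouring of the whole of $Q$. Averaging the last three displays over the colours of the other blocks, we obtain
\[
(m-\delta)\gamma_B\le D(T_{I_B})+s\sum_{B'\in N_Q(B)}\gamma_{B'}.
\]
Summing over $B$ gives $(m-(s+1)\delta)\sum_B\gamma_B\le\sum_BD(T_{I_B})$. The lemma follows by averaging \eqref{eq:fixed} over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We claim that there are numbers $g_1\ge\dots\ge g_r\ge g_{r+1}=0$ with
\begin{equation}\label{eq:linear}
\log t_{H'}(W)\ge\sum_{i=1}^r(n_i-\tau)g_i.
\end{equation}
If $\tau=\binom h2$, take $T$ from Lemma~\ref{lem:clique} with $m=h$ and index its coordinates by $V(H)$. By exchangeability, $\sum_{uv\in E(H)}\Ex\log M_{uv}(T_u,T_v)=\sum_in_ig_i$. So \eqref{eq:linear} follows from \eqref{eq:gibbs}.

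If $\tau=4\Delta h$, take $T$ from Lemma~\ref{lem:clique} with $m=4\Delta$. Apply Lemma~\ref{lem:embed} with $\cM=\emptyset$, $s=1$, $\delta=\Delta$ and all lists equal to $[m]$. The sum over edges is again $\sum_in_ig_i$, and the subtracted term is
\[
\frac h{2\Delta}D(T)\le\frac h{2\Delta}\binom{4\Delta}2\sum_ig_i\le4\Delta h\sum_ig_i.
\]
This proves the claim. Summation by parts turns \eqref{eq:linear} into
\[
\log t_{H'}(W)\ge\sum_{j=1}^r(g_j-g_{j+1})(n_1+\dots+n_j-j\tau)\ge0,
\]
and Lemma~\ref{lem:host} completes the proof.
\end{proof}

\subsection{Paying with the shortest branches}\label{sec:short}
We now use a pool to which Lemma~\ref{lem:long} applies. Its members are ends of random walks. To keep all their distances even, we start the walks from the two ends of an edge.

\begin{lemma}\label{lem:walks}
For every finite family $(\alpha_j)$ of positive integers there is a pool $(T_j)$ such that:
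\begin{enumerate}
\item[(a)] $\Ex\log W^\ell(T_i,T_j)\ge0$ whenever $i\ne j$ and $\ell\ge2\max\{\alpha_i,\alpha_j\}$ is even;
\item[(b)] $D(T_I)\le\sum_{j\in I}\log\|W^{2\alpha_j}\|_N$ whenever $1\le|I|\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(Z_0,Z_1)$ have density $W$, and let $\varepsilon_j\in\{0,1\}$ be the parity of $\alpha_j$. Given $(Z_0,Z_1)$, choose the $T_j$ independently with densities $W^{\alpha_j}(Z_{\varepsilon_j},\cdot)$. For $i\ne j$, the pair $(T_i,T_j)$ has density $W^n$ with $n=\alpha_i+\alpha_j+|\varepsilon_i-\varepsilon_j|$. This $n$ is even and at most $2\max\{\alpha_i,\alpha_j\}$, so (a) follows from Lemma~\ref{lem:long}.

Let $p$ be the density of $T_I$. By Jensen's inequality, $D(T_I)\le\log\Av\,p^2$. Expanding the square gives
\[
\Av\,p^2=\Ex\prod_{j\in I}W^{2\alpha_j}(Z_{\varepsilon_j},Z'_{\varepsilon_j}),
\]
where $(Z_0',Z_1')$ is an independent copy of $(Z_0,Z_1)$. Both $(Z_0,Z_0')$ and $(Z_1,Z_1')$ are uniform on $\Omega^2$. H\"older's inequality bounds the right-hand side by $\prod_{j\in I}\|W^{2\alpha_j}\|_{|I|}$, which gives (b).
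\end{proof}

In both remaining proofs we apply Lemma~\ref{lem:embed} with $s=2$, $\delta=2\Delta$ and $m=12\Delta$. We choose the pool so that Lemma~\ref{lem:walks}(a) applies to every branch on an edge outside $\cM$. The conclusion of Lemma~\ref{lem:embed} then implies
\begin{equation}\label{eq:budget}
\log t_{H'}(W)\ge\sum_{e\in\cM}\log\theta_e-\frac1{3\Delta}\sum_BD(T_{I_B}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shortest}]
Let $q_e$ be the number of branches of length $\ell_1$ on $e$. If $n_1\ge28\Delta e(H)$, then the edges with $q_e\ge12\Delta$ carry at least $16\Delta e(H)\ge8\Delta h$ such branches. These edges can be split greedily into at most $2\Delta$ matchings, one of which carries at least $4h$. So it is enough to prove the second assertion.

Let $\cM$ be the given matching. Take all lists equal to $[m]$, and take the pool of Lemma~\ref{lem:walks} with $\alpha_j=\ell_1/2$ for all $j\in[m]$. Every branch has length at least $\ell_1$, so \eqref{eq:budget} holds. Put $\omega=\log\|W^{\ell_1}\|_m\ge0$. By Lemma~\ref{lem:walks}(b), $D(T)\le12\Delta\omega$. For $e\in\cM$ we have $q_e\ge m$, so Lemma~\ref{lem:pair}(a) gives $\log\theta_e\ge q_e\omega$. There are at most $h$ blocks, and hence
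\[
\log t_{H'}(W)\ge\Big(\sum_{e\in\cM}q_e-4h\Big)\omega\ge0.
\]
By Lemma~\ref{lem:host}, $H'$ is Sidorenko.
\end{proof}

For Theorem~\ref{thm:local}, different blocks need walks of different lengths. We sort the blocks into levels according to the cost of their walks. The expensive levels are embedded first, so that a block never has to condition on members of the pool from a higher level than its own.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put
\[
q=16\Delta\log_2(16\Delta),\qquad L=\lceil\log_2(4\Delta)\rceil,\qquad N=m(L+1),
\]
so that $q\ge\max\{N,64\Delta\}$. For an integer $a\ge1$ let $\omega(a)=\log\|W^{2a}\|_N\ge0$. If $\omega(a)=0$ for some $a$, then $W^{2a}=\one$. The spectral theorem then gives $W=\one$, and there is nothing to prove. So we assume that $\omega$ is positive.

\medskip\noindent\emph{The matching.}
Let $a_v=\ell(v)/2$, and let $2a_e$ be the least length of a branch on $e$. For each $v$, choose an edge $e(v)\ni v$ carrying at least $q$ branches of length $\ell(v)$; thus $a_{e(v)}=a_v$. Go through the chosen edges in order of decreasing $\omega(a_e)$, and build a matching $\cM$ greedily. Since $q\ge N$, Lemma~\ref{lem:pair}(a) gives
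\begin{equation}\label{eq:gain}
\log\theta_e\ge q\,\omega(a_e)\qquad\text{for all }e\in\cM.
\end{equation}
For a block $B$ put $w_B=\max_{v\in B}\omega(a_v)$, and let $v$ attain the maximum. Some $e\in\cM$ meets $e(v)$ and satisfies $\omega(a_e)\ge w_B$. The block $e$ is equal or adjacent to $B$ in $Q$. The closed neighbourhood of $e$ in $Q$ contains at most $2\Delta-1$ blocks, so
\begin{equation}\label{eq:charge}
\sum_Bw_B\le2\Delta\sum_{e\in\cM}\omega(a_e).
\end{equation}

\medskip\noindent\emph{The levels.}
Define the level of $B$ by
\[
\kappa_B=\max_{B'}\big(\lceil\log_2w_{B'}\rceil-L\operatorname{dist}_Q(B,B')\big),
\]
where $B'$ ranges over the component of $Q$ containing $B$. Then $2^{\kappa_B}\ge w_B$, and the levels of adjacent blocks differ by at most $L$. At most $(2\Delta)^i$ blocks lie at distance $i$ from a given block, and $2^L\ge4\Delta$. Therefore
\begin{equation}\label{eq:levels}
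\sum_B2^{\kappa_B}\le\sum_{B'}2w_{B'}\sum_{i\ge0}(2\Delta\cdot2^{-L})^i\le4\sum_Bw_B.
\end{equation}

\medskip\noindent\emph{The pool.}
For each level $\kappa$ that occurs, let $\alpha(\kappa)$ be the least positive integer $a$ with $\omega(a)\le2^\kappa$. For $v\in B$ we have $\omega(a_v)\le2^{\kappa_B}$, so $\alpha(\kappa_B)$ exists and is at most $a_v$. Give every block of level $\kappa$ the list $\{\kappa m+1,\dots,\kappa m+m\}$, and set $\alpha_j=\alpha(\kappa)$ for $j$ in this list. Take the pool given by Lemma~\ref{lem:walks}.

A branch on an edge $uv$ has length at least $2\max\{a_u,a_v\}\ge2\max\{\alpha_{\varphi(u)},\alpha_{\varphi(v)}\}$. So \eqref{eq:budget} holds. The set $I_B$ is a union of lists of levels between $\kappa_B-L$ and $\kappa_B$. Hence $|I_B|\le N$, and Lemma~\ref{lem:walks}(b) gives
\[
D(T_{I_B})\le m\sum_{\kappa\le\kappa_B}2^\kappa=24\Delta\cdot2^{\kappa_B}.
\]
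Substituting this into \eqref{eq:budget} and using \eqref{eq:gain}, \eqref{eq:charge} and \eqref{eq:levels}, we obtain
\[
\log t_{H'}(W)\ge q\sum_{e\in\cM}\omega(a_e)-8\sum_B2^{\kappa_B}\ge(q-64\Delta)\sum_{e\in\cM}\omega(a_e)\ge0.
\]
By Lemma~\ref{lem:host}, $H'$ is Sidorenko.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
All three of our criteria favour short branches, and there is a reason for this. For every host $W$ we have $W^\ell\to\one$ as $\ell\to\infty$. Adding a fixed number of very long branches to $H'$ therefore changes $t_{H'}(W)$ arbitrarily little. So if a lower bound on the total number of branches were sufficient for a given $H$, then every even theta substitution of $H$ would already be Sidorenko.

The natural common strengthening of Theorem~\ref{thm:ILL}(b) and of our bound $n_1\ge14h^3$ would be a positive answer to the following question, which we have not been able to settle.

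\begin{question}
Is every even theta substitution of an $h$-vertex graph with $n_1\ge\binom h2$ Sidorenko?
\end{question}

Theorems~\ref{thm:count} and~\ref{thm:shortest} give the conclusion when $n_1\ge\min\{r\binom h2,\,14h^3\}$. We also do not know the right order of the multiplicity in Theorem~\ref{thm:local}. In our proof, the factor $\Delta$ is the size of a list, and the logarithm is the number of levels that a block has to see.

\begin{question}
Can $16\Delta\log_2(16\Delta)$ in Theorem~\ref{thm:local} be replaced by an absolute constant?
\end{question}

\end{document}
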